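\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of Algebraic Time Order in a Classical-Field Model of Two-Dimensional Dipolar Excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{A two-dimensional superfluid is expected to lose its phase memory as a power of time, with the exponent that governs its coherence in space \cite{NF,PS}. This expectation underlies the identification of a Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT} from the temporal coherence of dipolar excitons \cite{Dang}, yet it rests on linearised equations of motion. Here, we prove algebraic time order for the nonlinear, energy-conserving dynamics of a multi-component classical field with vortices and screened dipolar interactions of any strength. The time-averaged interference contrast decays at least as a power law at every temperature, and its exponent never exceeds the spatial one. At low temperature this exponent is bounded below by the spin-wave value, with the exact prefactor. When each component is conserved, recent theorems on static correlations then imply that the temporal and spatial exponents agree to leading order, and that the temporal exponent is at most $1/4$ throughout the BKT phase.}

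In a trapped gas of GaAs bilayer excitons, Dang \textit{et al.} \cite{Dang} saw the temporal coherence change from an exponential to an algebraic decay. The exponent was compatible with $1/4$, although the authors stressed that the short range of delays biases its value. The number $1/4$, however, is a prediction for equal-time correlations. Its transfer to the time domain comes from the harmonic theory of Nelson and Fisher \cite{NF} and from the linear hydrodynamics of Prokof'ev and Svistunov \cite{PS}. Symmetry alone does not guarantee it, since the diffusive phase of a pumped condensate halves the temporal exponent \cite{SKL}. The nonlinear Hamiltonian dynamics has been explored numerically \cite{Num}.

On the static side, power laws are firmly established for the XY model \cite{MS,FS,vEL}, and two recent preprints determine its critical exponent \cite{O1} and its low-temperature scaling limit \cite{O2}. In real time, the closest general results concern macroscopic observables \cite{WOK} or points outside each other's light cone \cite{CM}. To our knowledge, it has not been shown that the local coherence of the nonlinear model decays at all. The difficulty is that no ergodic theorem is available, so that unknown conserved quantities might freeze part of the field.

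Here, we first define the model and state two-sided bounds on its temporal exponent. We then describe the main step, a Bogoliubov inequality in the frequency domain that needs no assumption on ergodicity or hydrodynamics. Complete proofs are given in the Methods. The work is purely analytical.

We assign a phase $\theta_x^a$ and a conjugate density deviation $n_x^a\in\mathbb R$ to each cell $x$ of a square lattice and each of $N$ internal states ($N=4$ for GaAs excitons). With $\hbar=k_B=1$, and in the frame rotating at the chemical potential, the Hamiltonian reads
\begin{equation}\label{H}
H=\frac12\sum_{x,y,a,b}n_x^aU^{ab}_{xy}n_y^b+W,\qquad
W=-\sum_{\langle xy\rangle,a}J_a\cos(\theta^a_x-\theta^a_y)-\sum_{x,m}K_m\cos(m\cdot\theta_x).
\end{equation}
The couplings $J_a$ are positive. The last sum describes conversions between internal states. It runs over a finite, possibly empty, set of vectors $m\in\mathbb Z^N$ with $\sum_am_a=0$ and $K_m>0$. The interaction matrix $U$ is real, symmetric and translation invariant. We only require that, for some $u_0,u_1,\alpha>0$ independent of the volume,
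\begin{equation}\label{U}
U\ge u_0,\qquad \sum_{y,b}|U^{ab}_{xy}|\,e^{\alpha|x-y|}\le u_1 .
\end{equation}
The first condition expresses stability. The second holds for dipoles placed between two gate electrodes, which screen the $1/r^3$ tail exponentially. No weak-coupling condition is imposed, and $N=1$ with on-site $U$ gives the XY rotor model.

Initial conditions are drawn from the Gibbs distribution $e^{-H/T}$ on a square torus and evolve by $\dot\theta=Un$, $\dot n=-\partial W/\partial\theta$. We take the thermodynamic limit first, along any sequence of tori for which the correlations converge. For a given component $a$, the temporal and spatial coherences are
\[
g^{(1)}(s)=\big\langle e^{-i\theta^a_0(0)}e^{i\theta^a_0(s)}\big\rangle,\qquad
g(x)=\big\langle\cos(\theta^a_0-\theta^a_x)\big\rangle .
\]
We characterise the former by
\begin{equation}\label{VI}
V(\tau)=\Big[\frac1\tau\int_0^\tau|g^{(1)}(s)|^2ds\Big]^{1/2},\qquad
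I(\tau)=\frac1\tau\int_0^\infty e^{-s/\tau}\,\mathrm{Re}\,g^{(1)}(s)\,ds .
\end{equation}
Thus $V$ is the root-mean-square fringe contrast for delays up to $\tau$. The quantity $I$ is the fraction of the emission that passes a Lorentzian filter of half-width $1/\tau$ centred on the line. Let $\eta_-$ and $\eta_+$ be the lower and upper limits of $-\ln V(\tau)/\ln\tau$ as $\tau\to\infty$. Let $\eta$ be the upper limit of $-\ln g_*(r)/\ln r$, where $g_*(r)=\sup_{|x|\ge r}|g(x)|$. Finally, we introduce the effective stiffness
\begin{equation}\label{J}
\mathcal J_a=\min\Big\{\sum_bJ_bq_b^2\;:\;q\in\mathbb R^N,\ q_a=1,\ m\cdot q=0\text{ for every conversion }m\Big\}.
\end{equation}
The vector $q=(1,\dots,1)$ is always admissible, and $\mathcal J_a=J_a$ in the absence of conversions.

\medskip
\noindent\textbf{Theorem.} \textit{For every $T>0$,}
\begin{equation}\label{T1}
0<\eta_-\le\eta_+\le\eta .
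\end{equation}
\textit{Moreover, there are $C,T_0>0$, depending only on the couplings, such that for $T<T_0$}
\begin{equation}\label{T2}
\eta_-\ \ge\ \frac{T}{2\pi\mathcal J_a}\,\big(1-CT^{1/3}\big).
\end{equation}
\textit{The same statements hold for the exponents defined from $I(\tau)$.}
\medskip

The theorem relies on no static result. Its main content is the lower bound on $\eta_-$, which is a real-time counterpart of the McBryan-Spencer bound \cite{MS}. It implies that the emission spectrum has no $\delta$-peak at the chemical potential. The interaction $U$ enters (\ref{T2}) only through $C$ and $T_0$.

To close the bounds from above, we insert what is known about $\eta$. Let $b_c$ be the critical value of $J/T$ for the square-lattice XY model, and put $T_c=J_a/b_c$.

\medskip
\noindent\textbf{Corollary.} \textit{For $T\le T_c$ we have $0<\eta_-\le\eta_+\le1$. Using the static theorems of Refs.~\cite{O1,O2}, we further have $\eta_+\le1/4$ for all $T\le T_c$, and as $T\to0$}
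\begin{equation}\label{Cor}
\frac{T}{2\pi\mathcal J_a}\,(1-o(1))\le\eta_-\le\eta_+\le\eta\le\frac{T}{2\pi J_a}\,(1+o(1)).
\end{equation}
\medskip

Without conversions, $T_c$ is the BKT temperature of component $a$ and the two ends of (\ref{Cor}) match. Hence $\eta_\pm/\eta\to1$, which proves the law of Refs.~\cite{NF,PS} to leading order in $T$ and shows that the prefactor in (\ref{T2}) is optimal. The long-time limit is taken here before the low-temperature one, so the result covers times at which the nonlinearity has acted in full. For four components with equal couplings $J$ and conversion of bright pairs into dark pairs, $m=(1,1,-1,-1)$, we find $\mathcal J_a=4J/3$. To leading order, the temporal exponent then lies between $3/4$ and $1$ times $T/2\pi J$.

The decay has a simple origin. Number fluctuations shift the precession frequency of a condensate \cite{LY}. In the model (\ref{H}) this shift is an exact symmetry, and the finite speed of signals \cite{LR} makes it local. A density fluctuation that shifts the frequency uniformly over the light cone of a point rotates the phase there without altering the chaotic motion. This gives an exact overlap between the time derivative of the field and the particle number in a disc.

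We sum these overlaps over $\ell$ nested discs, whose radii grow by factors of $e$. To leading order the sum is $\ell TI$, while the currents across the discs contribute a squared norm $2\pi\mathcal J_a\ell TI$. The Cauchy-Schwarz inequality then requires the spectrum to carry a weight of at least $\ell TI/2\pi\mathcal J_a$ in the corresponding band of frequencies. Narrowing the filter by a factor $e^\ell$ removes this weight, and iteration yields a power law. The argument borrows the classical Bogoliubov inequality \cite{Mermin}, the logarithmic profile of Ref.~\cite{MS}, and the use of trial functions to bound resolvents \cite{LQSY}. The new element is the trial function, which pairs each disc with the field averaged over a time short enough that its light cone stays inside that disc.

The bound $\eta_+\le\eta$ is more elementary. Caron-Huot and Moore noted that classical thermal correlations do not depend on time outside the light cone \cite{CM}. We combine a lattice version of this fact with a projection argument in the spirit of Mazur \cite{Mazur}.

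For experiments, the corollary gives a test that involves no fitted interaction strength. In the BKT phase of this model with conserved components, an exponent above $1/4$ cannot be asymptotic. This applies to the value $0.4$ drawn for comparison near threshold in Ref.~\cite{Dang}. We do not claim a quantitative description of those data. The model is classical, homogeneous and isolated, and it is quadratic in the density deviations. A classical field is appropriate for delays beyond $\hbar/k_BT$, which is 22~ps at 340~mK and exceeds the few picoseconds quoted there.

To conclude, we have proved that the time-averaged coherence of an interacting, multi-component Hamiltonian field lies between two power laws in its BKT phase. For conserved components, the two exponents merge at low temperature. We have not proved the equality $\eta_\pm=\eta$ at a fixed temperature. In particular, at the transition we obtain $0<\eta_\pm\le1/4$ and not the value $1/4$ itself. Decay at every individual delay, exponential decay in the normal phase, and the quantum case also remain open.

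\section*{Methods}

$\bullet$ \textit{Conventions and light cone}

We work on a finite torus until stated otherwise. The letter $C$ denotes constants that depend only on the couplings and on the vectors $k,q$ introduced below. They do not depend on $T$, on any time, on $\ell$ or on the volume. We write $(A,B)=\langle A^*B\rangle$ and $\|A\|^2=(A,A)$. The flow preserves the Gibbs measure, so the time derivative $\mathcal L$ is skew-adjoint for this scalar product. It also obeys the product rule.

Lifted to the real line, the phases solve $\ddot\theta=-U\nabla W(\theta)$. Set $\|d\|_\alpha=\max_{x,a}e^{-\alpha|x|}|d_x^a|$. The second derivatives of $W$ are bounded and couple only equal or adjacent sites. By (\ref{U}), $U\nabla W$ is therefore Lipschitz in this norm, with a constant $\lambda^2$ independent of the volume. The difference $d$ of two solutions then obeys $\|\ddot d\|_\alpha\le\lambda^2\|d\|_\alpha$, and Gronwall's inequality gives the Lieb-Robinson-type bound \cite{LR}
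\begin{equation}\label{cone}
\|d(s)\|_\alpha\le Ce^{\lambda|s|}\big(\|d(0)\|_\alpha+\|\dot d(0)\|_\alpha\big).
\end{equation}
We put $v=5\lambda/\alpha$.

We prove the decay for a slightly more general field, $\psi=e^{ik\cdot\theta_0}$ with $k\in\mathbb Z^N$. Fix $q\in\mathbb R^N$ with $k\cdot q=1$ and $m\cdot q=0$ for all conversions, and let $J_q=\sum_bJ_bq_b^2$. Then $W$ is invariant under the uniform shift $\theta\to\theta+\epsilon q$. With $\nu$ the spectral probability measure of $\psi$, write
\[
G(s)=(\psi,\psi(s))=\int e^{i\omega s}d\nu,\qquad I(t)=\int\rho(t\omega)\,d\nu,\qquad\rho(y)=\frac1{1+y^2}.
\]
For $\psi=e^{i\theta_0^a}$ this agrees with (\ref{VI}). The velocities $Un$ are centred Gaussian variables with covariance $TU$, independent of the phases. Hence $\int\omega^2d\nu=\|\dot\psi\|^2\le CT$. The functions $G$ are thus equicontinuous, so convergent sequences of tori exist. Jensen's inequality also gives
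\begin{equation}\label{apriori}
I(t)\ge(1+CTt^2)^{-1}.
\end{equation}

\medskip
$\bullet$ \textit{Number fluctuations and frequency shifts}

Fix an integer $\ell\ge1$ and a large time $t$. Set $t_j=e^jt$ and $r_j=vt_j$ for $0\le j\le\ell$, and take a torus much larger than $r_\ell$. We call a quantity negligible if it is at most $c'e^{-ct}$, where $c,c'>0$ may depend on $T$ and $\ell$ but not on the volume. The signs $\simeq$, $\lesssim$ and $\gtrsim$ allow for negligible additive errors.

For $j<\ell$, let $f_j(x)$ equal $1$ for $|x|\le r_j$, $\ln(r_{j+1}/|x|)$ for $r_j<|x|<r_{j+1}$, and $0$ beyond. Define
\[
Q_j=\sum_xf_j(x)\,q\cdot n_x,\qquad D_j=\sum_xf_j(x)\,q\cdot\frac{\partial}{\partial\theta_x},\qquad\kappa_j=(qf_j)\cdot U^{-1}(qf_j).
\]
Then $\dot Q_j=-D_jW$ and $\langle Q_j^2\rangle=T\kappa_j$. By (\ref{U}), $t_j^2/C\le\kappa_j\le Ct_j^2$.

Consider time averages $A=\int w_A(s)\psi(s)\,ds$, with $w_A$ supported in $|s|\le4t_j$ and $\int|w_A|\le C$. Their symbols $\hat A(\omega)=\int w_A(s)e^{i\omega s}ds$ satisfy $(A,B)=\int\hat A^*\hat B\,d\nu$.

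\medskip
\noindent\textbf{Lemma.} \textit{For any two such averages,}
\begin{align}
(A,Q_jB)&\simeq T\int\partial_\omega(\hat A^*\hat B)\,d\nu,\label{L1}\\
\|Q_jA\|^2&\simeq\int\big(T\kappa_j+T^2\partial_\omega^2\big)|\hat A|^2\,d\nu,\label{L2}\\
D_j(A^*B)&\simeq0\quad\text{\textit{uniformly in phase space}}.\label{L3}
\end{align}

\noindent\textit{Proof.} The covariance of $\dot\theta(0)$ with $Q_j$ is $Tqf_j$. We can thus write $\dot\theta(0)=p+\xi qf_j$, where $\xi=Q_j/\kappa_j$ is Gaussian with variance $T/\kappa_j$ and independent of $(\theta(0),p)$.

Let $\tilde\theta(s)$ be the solution with initial data $(\theta(0),p)$, and let $\tilde\psi(s)$ be its field at the origin. By the shift symmetry, $\tilde\theta(s)+\xi sq$ is also a solution. Its initial data differ from those of $\theta(s)$ only by the velocity $\xi q(1-f_j)$, which vanishes for $|x|\le r_j$. Since $\alpha r_j=5\lambda t_j$, Eq.~(\ref{cone}) gives
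\[
|\psi(s)-e^{i\xi s}\tilde\psi(s)|\le C|\xi|\,e^{-\lambda t}\qquad(|s|\le4t_j),
\]
with $\tilde\psi$ independent of $\xi$. For the Gaussian variable $\xi$ we have
\[
\langle Q_je^{i\xi u}\rangle=iTu\,\langle e^{i\xi u}\rangle,\qquad
\langle Q_j^2e^{i\xi u}\rangle=(T\kappa_j-T^2u^2)\,\langle e^{i\xi u}\rangle .
\]
Take $|s|,|s'|\le4t_j$ and $u=s'-s$. All moments involved grow at most polynomially in $t$, so that
\[
\langle\psi^*(s)\psi(s')Q_j\rangle\simeq iTu\,G(u),\qquad
\langle\psi^*(s)\psi(s')Q_j^2\rangle\simeq(T\kappa_j-T^2u^2)\,G(u).
\]
Integration against the weights turns $iu$ into $\partial_\omega$, which proves (\ref{L1}) and (\ref{L2}).

Next, compare the solution whose initial phases are shifted by $\epsilon qf_j$ with the solution $\theta(s)+\epsilon q$. Letting $\epsilon\to0$ in (\ref{cone}) yields $|D_j\psi(s)-i\psi(s)|\le Ce^{-\lambda t}$ for $|s|\le4t_j$. Hence $D_jA\simeq iA$ and $D_jB\simeq iB$, and (\ref{L3}) follows. $\square$

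\medskip
$\bullet$ \textit{Multi-scale Bogoliubov inequality}

From now on we abbreviate $I=I(t_0)$, $\Delta=I(t_0)-I(t_\ell)$ and $\delta(t)=\Delta/I\in[0,1]$.

\medskip
\noindent\textbf{Proposition.} \textit{As $t\to\infty$ at fixed $T$ and $\ell$, uniformly in the volume,}
\begin{equation}\label{P}
\sqrt{\ell T}\,(1-C\delta)\le\sqrt{\frac{\delta}{1-e^{-2\ell}}}\;\bigg[\sqrt{2\pi J_q+\frac{C(1+T)}{\ell}}+C\sqrt\delta+C\sqrt{\ell T}\,\bigg]+o(1).
\end{equation}

\noindent\textit{Proof.} Let $w$ be the fourfold convolution of the uniform probability density on $[-1,1]$. It is of class $C^2$, is supported in $[-4,4]$, and has Fourier transform $h(y)=(\sin y/y)^4$. We have $|h|,|h'|,|h''|\le C\rho^2$. The elementary bound $(\sin y/y)^2\le(1+y^2/3)^{-1}$ also gives $h^2\le\rho$. Define
\[
\Phi_j=\int w(s)\,\psi(t_js)\,ds,\qquad Y=\sum_{j=0}^{\ell-1}Q_j\Phi_j .
\]
Put $y_j=t_j\omega$. The lemma applies to $\Phi_j$ and to $\mathcal L\Phi_j$, whose symbols are $h(y_j)$ and $i\omega h(y_j)$. We note that $\|\Phi_j\|^2\le I$ and that
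\begin{equation}\label{diff}
\rho(y_0)-\rho(y_\ell)=(1-e^{-2\ell})\,\rho(y_0)\,\frac{y_\ell^2}{1+y_\ell^2}.
\end{equation}

Let $\varphi=(\mathcal L-t_\ell^{-1})^{-1}\mathcal L\Phi_0$. By (\ref{diff}) and $h^2\le\rho$,
\[
\|\varphi\|^2=\int\frac{y_\ell^2}{1+y_\ell^2}\,h(y_0)^2\,d\nu\le\frac{\Delta}{1-e^{-2\ell}} .
\]
Skew-adjointness gives $(Y,\mathcal L\Phi_0)=-((\mathcal L+t_\ell^{-1})Y,\varphi)$ and $\mathrm{Re}\,(Y,\mathcal LY)=0$. Therefore
\begin{equation}\label{Bog}
|(Y,\mathcal L\Phi_0)|\le\sqrt{\frac{\Delta}{1-e^{-2\ell}}}\;\Big(\|\mathcal LY\|^2+t_\ell^{-2}\|Y\|^2\Big)^{1/2},
\end{equation}
where $\mathcal LY=\sum_j\Phi_j\dot Q_j+\sum_jQ_j\mathcal L\Phi_j$. It remains to estimate four quantities.

\textit{(i) The overlap.} By (\ref{L1}), $(Q_j\Phi_j,\mathcal L\Phi_0)\simeq iT\int P_j\,d\nu$, with
\[
P_j=h(y_j)h(y_0)+y_jh'(y_j)h(y_0)+y_0h'(y_0)h(y_j).
\]
For $|y_j|\le1$, both $P_j$ and $\rho(y_0)$ equal $1+O(y_j^2)$, and $\rho(y_0)\ge1/2$. For $|y_j|>1$, we have $|P_j|\le C\rho(y_0)$. In both cases
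\[
|P_j-\rho(y_0)|\le C\rho(y_0)\min(1,y_j^2)\le C[\rho(y_0)-\rho(y_\ell)],
\]
where the last step uses (\ref{diff}). Summing over $j$, we obtain
\begin{equation}\label{e1}
|(Y,\mathcal L\Phi_0)|\gtrsim\ell T\,(I-C\Delta).
\end{equation}

\textit{(ii) The currents.} Integration by parts over the phases gives $\langle X\,D_jW\rangle=T\langle D_jX\rangle$ for any smooth $X$ with suitable growth. In the term $(\Phi_i\dot Q_i,\Phi_j\dot Q_j)$ we integrate by parts with the larger of the two indices. By (\ref{L3}), the derivative of $\Phi_i^*\Phi_j$ is negligible, while $|D_iW|$ and $|D_jW|$ are bounded by a polynomial in $t$. Thus
\[
(\Phi_i\dot Q_i,\Phi_j\dot Q_j)\simeq T\langle\Phi_i^*\Phi_j\,D_iD_jW\rangle .
\]
The conversion terms are annihilated by every $D_j$, because $m\cdot q=0$. Writing $\nabla_e$ for the difference along a bond $e$, we find
\[
\Big\|\sum_j\Phi_j\dot Q_j\Big\|^2\simeq T\sum_{e,b}J_bq_b^2\,\Big\langle\cos(\nabla_e\theta^b)\,\Big|\sum_j\Phi_j\nabla_ef_j\Big|^2\Big\rangle
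\le TJ_qI\sum_e\Big(\sum_j|\nabla_ef_j|\Big)^2 .
\]
All the $f_j$ decrease with $|x|$, so $\sum_j|\nabla_ef_j|=|\nabla_eF|$ with $F=\sum_jf_j$. This function equals $\ln(r_\ell/|x|)$ between the radii $r_0$ and $r_\ell$, and is constant on either side. Comparison with $\int|\nabla F|^2d^2x=2\pi\ell$ gives $\sum_e(\nabla_eF)^2\le2\pi\ell+C$. Hence
\begin{equation}\label{e2}
\Big\|\sum_j\Phi_j\dot Q_j\Big\|^2\lesssim TJ_qI\,(2\pi\ell+C).
\end{equation}

\textit{(iii) The motion of the averaged fields.} We have $y^2h(y)^2\le C[\rho(y)-\rho(ey)]$ and $|(y^2h^2)''|\le C\rho$. With $\kappa_j\le Ct_j^2$, Eq.~(\ref{L2}) then gives
\[
\|Q_j\mathcal L\Phi_j\|^2\lesssim CT\,[I(t_j)-I(t_{j+1})]+CT^2I .
\]
The differences sum to $\Delta$. By the triangle and Cauchy-Schwarz inequalities,
\begin{equation}\label{e3}
\Big\|\sum_jQ_j\mathcal L\Phi_j\Big\|\lesssim C\sqrt{\ell T\Delta}+C\ell T\sqrt I .
\end{equation}

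\textit{(iv) The norm of $Y$.} Since $|(h^2)''|\le C\rho$, Eq.~(\ref{L2}) gives $\|Q_j\Phi_j\|^2\lesssim CT(1+T)\,t_j^2I$. The times $t_j$ form a geometric sequence, so
\begin{equation}\label{e4}
t_\ell^{-2}\|Y\|^2\lesssim CT(1+T)\,I .
\end{equation}

We insert (\ref{e1})--(\ref{e4}) into (\ref{Bog}), use $\sqrt{(x+y)^2+z^2}\le\sqrt{x^2+z^2}+y$ for $x,y\ge0$, and divide by $I\sqrt{\ell T}$. By (\ref{apriori}), the negligible errors remain $o(1)$ after this division. This proves (\ref{P}). $\square$

\medskip
$\bullet$ \textit{Lower bounds on the temporal exponent}

Inequality (\ref{P}) involves only $I(t_0)$ and $I(t_\ell)$, so it passes to the thermodynamic limit. There, let $\delta_*=\liminf_{t\to\infty}\delta(t)$. By continuity, $\delta_*$ satisfies (\ref{P}) without the $o(1)$ term. For any $\delta'<\delta_*$ and all large $t$ we have $I(e^\ell t)\le e^{-\delta'}I(t)$. As $I$ is nonincreasing, iteration gives
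\begin{equation}\label{iter}
\liminf_{t\to\infty}\frac{-\ln I(t)}{\ln t}\ge\frac{\delta_*}{\ell}.
\end{equation}

At any $T>0$, take $\ell=1$. The value $\delta_*=0$ would violate (\ref{P}), so the exponent in (\ref{iter}) is positive.

At small $T$, take $\ell=\lceil T^{-1/3}\rceil$. If $\delta_*\ge\ell T/2\pi J_q$, the exponent is at least $T/2\pi J_q$. Otherwise $\sqrt{\delta_*}$, $\sqrt{\ell T}$, $1/\ell$ and $e^{-2\ell}$ are all at most $CT^{1/3}$, and (\ref{P}) becomes
\[
\sqrt{\ell T}\le\sqrt{2\pi J_q\delta_*}\;(1+CT^{1/3}).
\]
In both cases the exponent is at least $(T/2\pi J_q)(1-CT^{1/3})$. Choosing for $k$ the unit vector $e_a$, and for $q$ the minimiser in (\ref{J}), proves the lower bounds of the theorem for $I$.

For the contrast, consider two independent copies of the system. Together they form a model of the type (\ref{H}) with $2N$ components. Choose the vectors $(e_a,-e_a)$ and $\frac12(q,-q)$, whose scalar product is $1$. The correlation function is then $|g^{(1)}|^2$ and the stiffness is $\mathcal J_a/2$. The filtered intensity $I_2$ of the doubled system obeys
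\[
V(\tau)^2\le\frac e\tau\int_0^\infty e^{-s/\tau}|g^{(1)}(s)|^2ds=e\,I_2(\tau).
\]
The exponent of $I_2$ is positive at every $T$, and is at least $(T/\pi\mathcal J_a)(1-CT^{1/3})$ at small $T$. Taking the square root proves $\eta_->0$ and (\ref{T2}).

\medskip
$\bullet$ \textit{Upper bound on the temporal exponent}

Let $\psi_x=e^{i\theta_x^a}$ and $\Gamma(x,s)=\langle\psi_x^*(0)\psi_0(s)\rangle$, so that $\Gamma(x,0)=g(x)$. Stationarity, followed by an integration by parts in $n_x^a$, gives
\[
\partial_s\Gamma=i\big\langle(Un)_x^a\,\psi_x^*\,\psi_0(s)\big\rangle=iT\Big\langle\psi_x^*\,\frac{\partial\psi_0(s)}{\partial n_x^a}\Big\rangle .
\]
A unit change of $n_x^a$ changes the initial velocities by a vector of norm $\|\cdot\|_\alpha$ at most $u_1e^{-\alpha|x|}$. By (\ref{cone}), $|\partial_s\Gamma|\le CTe^{\lambda|s|-\alpha|x|}$. For $|s|\le\tau$ and $|x|\ge v\tau$, it follows that $|\Gamma(x,s)-g(x)|\le CTe^{-4\lambda\tau}$.

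Now set $A_x=\tau^{-1}\int_0^\tau\psi_x(s)\,ds$. For $|x|\ge v\tau$, the Cauchy-Schwarz inequality and translation invariance give
\[
|g(x)|-CTe^{-4\lambda\tau}\le|(A_x,A_0)|\le\|A_0\|^2=\frac1\tau\int_{-\tau}^{\tau}\Big(1-\frac{|s|}\tau\Big)g^{(1)}(s)\,ds .
\]
The right-hand side is at most $2V(\tau)$. It also equals $\int[\sin(\omega\tau/2)/(\omega\tau/2)]^2d\nu$, which is at most $12I(\tau)$. In the thermodynamic limit, we conclude that
\begin{equation}
\min\{2V(\tau),\,12I(\tau)\}\ge g_*(v\tau)-CTe^{-4\lambda\tau}.
\end{equation}
This proves $\eta_+\le\eta$ and completes the proof of the theorem. $\square$

\medskip
$\bullet$ \textit{Static correlations and proof of the corollary}

The Gibbs distribution of the phases does not involve $U$. By Ginibre's inequality \cite{Ginibre}, removing bonds or conversion terms can only lower $g(x)$. Hence $g(x)\ge g_b(x)$, where $b=J_a/T$ and $g_b$ is the two-point function of the XY model in the infinite-volume limit of free boxes. The function $g_b$ increases with $b$.

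Van Engelenburg and Lis \cite{vEL} proved that $g_b$ decays exponentially for $b<b_c$, and that $g_b(x)\ge1/(8|x|)$ for $b\ge b_c$. This gives $\eta\le1$ for $T\le T_c$. The main theorem of Ref.~\cite{O1} states that $g_{b_c}(r,0)=r^{-1/4+o(1)}$, which gives $\eta\le1/4$ in the same range.

For the last inequality in (\ref{Cor}) we use the spin-field theorem of Ref.~\cite{O2}. Take the XY model on the square $[-1,1]^2$ with mesh $1/R$ and boundary phases fixed to zero, and let $\mathcal G_R$ be the Dirichlet Green function of the graph Laplacian. For large $b$ there are $Z(b)>0$ and $\tilde b(b)$, with $\tilde b/b\to1$ as $b\to\infty$, that have the following property. For smooth $f$ compactly supported in the open square, all mixed moments of the variables
\[
S_R(f)=ZR^{-2}\sum_xf(x)\,e^{\mathcal G_R(x,x)/2\tilde b}\,e^{i\theta_x}
\]
and their conjugates converge as $R\to\infty$. Their limits are those of the Wick exponential $:\!e^{i\phi/\sqrt{\tilde b}}\!:$, where $\phi$ is the Dirichlet free field with covariance $\mathcal G=(-\nabla^2)^{-1}$.

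For nonzero $f_1,f_2\ge0$ with disjoint supports, this implies
\[
\big\langle\mathrm{Im}\,S_R(f_1)\;\mathrm{Im}\,S_R(f_2)\big\rangle\to\iint f_1(z)f_2(z')\sinh\frac{\mathcal G(z,z')}{\tilde b}\,d^2z\,d^2z'>0 .
\]
On these supports $\mathcal G_R(x,x)=(2\pi)^{-1}\ln R+O(1)$. So for each large $R$ there are sites $x,y$, at least $cR$ lattice steps apart, with $\langle\sin\theta_x\sin\theta_y\rangle\ge cR^{-1/(2\pi\tilde b)}$, where $c>0$ is independent of $R$.

It remains to remove the boundary, which acts on the interior spins as a nonnegative field coupled to $\cos\theta$. In a ferromagnetic XY model with such fields, the covariance of $\sin\theta_x\sin\theta_y$ with $\cos\theta_z$ is nonpositive \cite{Dunlop}. Switching the field off therefore raises $\langle\sin\theta_x\sin\theta_y\rangle$. At zero field this quantity is half the two-point function of a free box, so it is at most half of $g_b$ at the same lattice separation. Thus $g_*(cR)\ge2cR^{-1/(2\pi\tilde b)}$ and $\eta\le1/(2\pi\tilde b)$. Together with the theorem, this proves (\ref{Cor}). $\square$

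\end{document}
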